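\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Steady Flows through an Actuator Disk]{Vanishing Viscosity Limit of Steady Flows\\ through an Actuator Disk with Arbitrary Thrust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, the vanishing viscosity limit is established for steady incompressible flows in $\R^2$ and $\R^3$ driven by an actuator disk, or by any superposition of coaxial disks, thrusting along a uniform stream. The thrust is arbitrary and does not depend on the viscosity. For every viscosity we construct a Navier--Stokes solution with the prescribed velocity at infinity; in the plane this was known only for streams that are fast relative to the force. Along subsequences, these solutions converge strongly to steady Euler flows whose vorticity is a nonnegative measure, and the total dissipation has a positive limit. No approximate Euler or Prandtl profile is used. The proof rests on two estimates: (1) A divergence-free multiplier with a weight increasing along the stream bounds the impulse of the wake per unit length; (2) The stream function satisfies a Harnack inequality whose constant is independent of the viscosity.
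\end{abstract}

\maketitle

\section{Introduction}
In this paper, we consider a uniform stream in $\R^d$, $d=2,3$, disturbed by a localized force:
\begin{equation}\label{nse}
\begin{cases}
u^\epsilon\cdot\nabla u^\epsilon+\nabla p^\epsilon=\epsilon\Delta u^\epsilon+f,\\
\dv u^\epsilon=0,\\
u^\epsilon(\mathbf x)\to Ue_1\quad\text{as }|\mathbf x|\to\infty.
\end{cases}
\end{equation}
The unknowns are the velocity $u^\epsilon$ and the pressure $p^\epsilon$. The speed $U>0$ and the force $f$ are held fixed as the viscosity $\epsilon>0$ varies. Setting $\epsilon=0$ gives the forced Euler equations
\begin{equation}\label{ee}
\dv(u^0\otimes u^0)+\nabla p^0=f,\qquad \dv u^0=0.
\end{equation}

The basic example is the actuator disk, the model of a propeller that goes back to Rankine and Froude \cite{Froude}. Here $f$ is a uniform axial load on a disk normal to the stream. The pressure jumps across the disk, and a vortex sheet is expected to leave its rim.

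Two questions arise. Does \eqref{nse} have a solution when the force is large? If so, do the solutions converge to a solution of \eqref{ee} as $\epsilon\to0$? The energy method bounds the velocity only by a negative power of $\epsilon$, and without a through-flow nothing better is true. For example, on the torus the force $f=(\sin y,0)$ produces the exact solution $u^\epsilon=f/\epsilon$.

The first question was answered for $d=3$ by Leray \cite{Leray}. For $d=2$, the Dirichlet integral does not control the velocity at infinity, and it is a long-standing problem whether the prescribed limit can be attained; see \cite[Chapter XII]{Galdi}. For flow past an obstacle, this is known at small Reynolds numbers \cite{FS,KR} and is open at large ones; see \cite{Amick,KZ}. For a force in the whole plane, Guillod and Wittwer \cite{GW} constructed solutions with a prescribed mean velocity on a bounded set. The closest result to ours is due to Guillod, Korobkov, and Ren \cite{GKR}. They obtained solutions with finite Dirichlet integral for every compactly supported force, and verified the condition at infinity in two cases: when $U$ is large relative to the force, and when both $U$ and the total force vanish. For fixed $U>0$ and $f\neq0$, neither case covers small $\epsilon$.

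The second question belongs to Problem 11b in the list of Yudovich \cite{Yudovich}, which asks for the limit of steady flows as the viscosity vanishes. Steady boundary-layer expansions have been justified over plates \cite{GN,GI,GZ,IM}, in a disk \cite{FGLT}, and outside a rotating disk \cite{PZ}; see also \cite{JST} for a channel with forces of order $\epsilon$. Recently, Mazzucato, Wang, Wang, Wang, and Wei \cite{MWWWW} treated the half-plane with strong suction. All these solutions are built as small corrections of a known approximate solution.

For an actuator disk, such a starting point is not available. The nonlinear inviscid problem was formulated by Wu \cite{Wu} and has been studied by numerical and semi-analytical methods \cite{Conway,vK}. We are not aware of an existence proof at arbitrary loading.

To state the result, write $\mathbf x=(x,\mathbf y)\in\R\times\R^{d-1}$, $y=|\mathbf y|$, and $\HH=\{(x,y):y>0\}$. A vector field is called \emph{symmetric} if it has the form $u=u_1(x,y)e_1+u_2(x,y)\mathbf y/y$. This means mirror symmetry for $d=2$ and axial symmetry without swirl for $d=3$. Its scalar vorticity and its excess flux are
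\begin{equation*}
\omega=\partial_xu_2-\partial_yu_1,\qquad \Psi(x,y)=\frac1\sigma\int_{|\mathbf y|<y}(u_1-U)\dd\mathbf y,
\end{equation*}
where $\sigma=2$ for $d=2$ and $\sigma=2\pi$ for $d=3$.

Let $g\neq0$ be a finite nonnegative measure on $\HH$ with bounded support. We consider the force
\begin{equation}\label{force}
\langle f,\varphi\rangle=\int_\HH\Big(\int_{|\mathbf y|<y}\varphi_1(x,\mathbf y)\dd\mathbf y\Big)\dd g(x,y).
\end{equation}
Thus $f$ is a superposition of coaxial actuator disks, and its scalar curl is $g$. A single disk corresponds to a point mass. By the trace theorem, $f\in H^{-1}(\R^d)$.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$, let $U>0$, and let $f$ be given by \eqref{force}.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$, system \eqref{nse} has a symmetric weak solution $u^\epsilon\in H^1_{\rm loc}(\R^d)$. It is smooth outside the support of $f$, tends to $Ue_1$ uniformly at infinity, and satisfies $\omega^\epsilon\geq0$ in $\HH$ and
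\begin{equation}\label{energy}
\epsilon\int_{\R^d}|\nabla u^\epsilon|^2\dd\mathbf x=\sigma\int_\HH\Psi^\epsilon\dd g.
\end{equation}
\item[(b)] There are $C,c,\alpha>0$, independent of $\epsilon\in(0,1]$, such that the functions $\Psi^\epsilon$ are bounded in $C^\alpha_{\rm loc}(\overline\HH)$ and, for all $x_0\in\R$ and $R\geq1$,
\begin{equation}\label{uniform}
\int_{|\mathbf x-x_0e_1|<R}|u^\epsilon-Ue_1|^2\dd\mathbf x\leq CR,\qquad
\int_{\HH\cap\{x<-R\}}y^{d-1}\omega^\epsilon\dd x\dd y\leq Ce^{-cR}.
\end{equation}
\item[(c)] Every sequence $\epsilon_n\to0$ has a subsequence along which $u^{\epsilon_n}\to u^0$ strongly in $L^2_{\rm loc}(\R^d)$. The limit is a weak solution of \eqref{ee} in $\R^d$. Its vorticity is a nonnegative measure on $\HH$, it satisfies \eqref{uniform}, and
\begin{equation*}
\lim_{n\to\infty}\epsilon_n\int_{\R^d}|\nabla u^{\epsilon_n}|^2\dd\mathbf x=\sigma\int_\HH\Psi^0\dd g>0.
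\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item No relation between $f$, $U$, and $\epsilon$ is imposed. Every symmetric $f\in C_c^\infty(\R^d)$ with nonnegative scalar curl is of the form \eqref{force} up to a gradient. An example is $f=F(|\mathbf x|)e_1$ with $F$ nonincreasing.
\item The bounds \eqref{uniform} are the far-field conditions for the Euler flow. The first says that $u^0$ tends to $Ue_1$ in the mean, with bounded excess energy per unit length. The second says that no vorticity comes from upstream.
\item The symmetry, the sign of $g$, and the condition $U>0$ are all used. In particular, the theorem does not cover drag forces or solid obstacles. We do not prove that $u^0$ is unique, or that its vorticity lies on a single smooth sheet. Part (c) concerns the total dissipation and does not say where it occurs.
\end{enumerate}
\end{remark}

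The proof has four parts.

(i) The first estimate shares a principle with \cite{MWWWW}. There, a stream function is multiplied by a weight that is monotone along the through-flow, and the product generates a divergence-free test field. The advection term then becomes coercive and gives a bound that does not rely on viscosity. In \cite{MWWWW} the stream function is that of a small remainder. Here $u^\epsilon-Ue_1$ is not small; we use the stream function of the incoming flow and take
\begin{equation*}
\Theta=y^{d-1}w(x),\qquad w(x)=\tanh\frac{x-x_0}{L}-1.
\end{equation*}
The advection term yields the weighted impulse $U\int w'y^{d-1}\omega$, together with a term quadratic in $\omega$. Because $\omega\geq0$, the quadratic term is nonnegative up to an error that is small when $L$ is large. Large $L$ thus plays the role of strong suction, and a descent from $L=\infty$ gives a bound at a scale independent of $\epsilon$.

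The quadratic term is symmetrized as in \cite{Delort1,Schochet}. Related positivity properties are known for the center of vorticity in unsteady flows \cite{ISG,ILN}.

(ii) This bound allows point vortices and thin vortex rings to form in the limit. For $d=3$ even a concentration of energy is fatal, because the weak limit then fails to solve the Euler equations \cite{Delort2}. We exclude both by proving that the stream function satisfies Harnack's inequality uniformly in $\epsilon$.

The main step shows that the height of a peak of the stream function is bounded by the circulation around it, with no logarithmic loss. This may be viewed as a quantitative form of the Prandtl--Batchelor principle \cite{Batchelor}. Its proof applies Moser's logarithmic estimate \cite{Moser} to the vorticity, with the stream function as the cutoff. The advection term then vanishes and the viscosity cancels.

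(iii) Concentration on the axis is ruled out by the second multiplier $\Theta=w(x)$, which bounds the velocity on the axis in $L^2_{\rm loc}$. Estimates of this type were found for unsteady flows in \cite{CI,LNX}. The Harnack inequality controls the errors and transfers the bound to a neighborhood of the axis.

(iv) These estimates give strong compactness. We use it twice, first to reach singular forces and then to send $\epsilon$ to zero.

\medskip

Section \ref{approx} introduces a damped problem and the inequality satisfied by the multipliers. Section \ref{impulse} carries out (i) and removes the damping. Section \ref{unif} contains (ii) and (iii), and Theorem \ref{main} is proved in Section \ref{proof}.

\medskip

\textbf{Notation}: Replacing $(u^\epsilon,\epsilon,g)$ by $(u^\epsilon/U,\epsilon/U,g/U^2)$, we assume $U=1$. We fix any $\epsilon_0>0$, take $0<\epsilon\leq\epsilon_0$, and usually omit the superscript $\epsilon$. The constants $C,c>0$ depend only on $d$, $\epsilon_0$, and upper bounds for $g(\HH)$ and for the radius of the support of $g$. Points of $\HH$ are written $z=(x,y)$, and $B_\rho(z)$ is a planar disk. For functions on $\HH$, the operators $\nabla,\dv,\Delta$ are the planar ones, and integrals are taken over $\HH$ with respect to $\dd x\dd y$ unless otherwise indicated.

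\section{Approximate Solution}\label{approx}
Until Section \ref{proof}, we assume that $g\in C_c^\infty(\HH)$, $g\geq0$, and $g\not\equiv0$. Then $f=e_1\int_y^\infty g(x,s)\dd s$ belongs to $C_c^\infty(\R^d)$.

\subsection{Reduction to the half-plane}
For a smooth symmetric divergence-free field $u$, set
\begin{equation*}
v=u-e_1,\qquad \psi=\Psi+\frac{y^{d-1}}{d-1},\qquad \phi=\frac{\Psi}{y^{d-1}},\qquad \dd\mu=y^{d-1}\omega\dd x\dd y.
\end{equation*}
Here $\psi$ is the stream function and $\mu$ is the impulse density. We have
\begin{equation}\label{stream}
(u_1,u_2)=y^{2-d}(\psi_y,-\psi_x),\qquad \omega=-\dv(y^{2-d}\nabla\psi)=-\dv(y^{2-d}\nabla\Psi).
\end{equation}
Since $\partial_xu_1+\partial_yu_2+(d-2)u_2/y=0$, we also have
\begin{equation}\label{flux}
\omega u_1=\partial_x(u_1u_2)+\frac12\partial_y(u_2^2-u_1^2)+(d-2)\frac{u_2^2}{y}.
\end{equation}

The function $\phi=\int_0^1v_1(x,ty)t^{d-2}\dd t$ is smooth and even in $y$. We regard it as a function of $X=(x,Y)\in\R\times\R^{d+1}$ with $|Y|=y$. Then
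\begin{equation}\label{lift}
-\Delta_X\phi=\frac\omega y,\qquad v_1=(d-1)\phi+Y\cdot\nabla_Y\phi,\qquad v_2=-y\phi_x,
\end{equation}
and $(\omega/y)\dd X$ is a constant multiple of $\dd\mu\dd e$, where $e=Y/y\in\mathbb S^d$.

\subsection{Damped problem}
For $\kappa>0$, consider
\begin{equation}\label{damped}
\kappa v+u\cdot\nabla v+\nabla p=\epsilon\Delta v+f,\qquad \dv v=0\qquad\text{in }\R^d.
\end{equation}
For smooth symmetric solutions, its curl is
\begin{equation}\label{vort}
\kappa\omega+\dv(u\omega)-\epsilon\Delta\omega-\epsilon(d-2)\partial_y(\omega/y)=g.
\end{equation}
Equivalently, $q=y^{2-d}\omega$ satisfies
\begin{equation}\label{qeq}
\kappa q+u\cdot\nabla q-\epsilon\Big(\Delta q+\frac{3(d-2)}{y}q_y\Big)=y^{2-d}g.
\end{equation}

\begin{lemma}\label{damped-lem}
Problem \eqref{damped} has a symmetric solution $v$ that belongs to $H^k(\R^d)$ for every $k$ and satisfies
\begin{equation}\label{dir}
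\epsilon\|\nabla v\|_{L^2(\R^d)}^2\leq\sigma\int g\Psi.
\end{equation}
Its vorticity is nonnegative in $\HH$ and decays exponentially, and
\begin{equation}\label{newton}
\phi(X)=c_d\int_{\R^{d+2}}|X-\tilde X|^{-d}\,\frac{\omega}{y}(\tilde X)\dd\tilde X,\qquad c_d>0.
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{damped} with $v$ gives
\begin{equation*}
\kappa\|v\|_{L^2}^2+\epsilon\|\nabla v\|_{L^2}^2=\langle f,v\rangle=\sigma\int g\Psi.
\end{equation*}
The Galerkin method in the space of symmetric divergence-free fields in $H^1(\R^d)$ therefore gives a solution satisfying \eqref{dir}. Averaging over the symmetry group extends the weak formulation to all divergence-free test fields. Since $d\leq3$, the usual bootstrap gives $v\in H^k$ for all $k$.

In particular, $u$ and $\omega/y$ are bounded, and $q\to0$ at infinity. For $d=2$, $q$ vanishes on $y=0$. For $d=3$, $q$ is a smooth function on $\R^5$, and the bracket in \eqref{qeq} is its Laplacian. In both cases the maximum principle gives $q\geq0$. For small $\lambda>0$ and large $K$, the function $K\exp(-\lambda\sqrt{1+|z|^2})$ is a supersolution of \eqref{qeq}, so it bounds $q$.

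Finally, $\phi\to0$ at infinity and $\omega/y\in L^1\cap L^\infty(\R^{d+2})$. Hence \eqref{newton} follows from \eqref{lift} and Liouville's theorem.
\end{proof}

\subsection{Multipliers}
Testing \eqref{vort} with a function $\Theta$ amounts to testing the momentum equation with the divergence-free field $y^{2-d}(\Theta_y,-\Theta_x)$. Let
\begin{equation*}
\mathcal D=\Delta-\frac{d-2}{y}\partial_y,\qquad\text{so that}\qquad \mathcal D1=\mathcal Dy^{d-1}=0.
\end{equation*}

\begin{lemma}\label{mult-lem}
Let $v$ be a smooth symmetric solution of \eqref{damped} with $\kappa\geq0$ and $\omega\geq0$. If $\Theta\in C_c^\infty(\overline\HH)$ and $\Theta\leq0$, then
\begin{equation}\label{mult}
\int\omega\,(u\cdot\nabla\Theta+\epsilon\mathcal D\Theta)\leq\int g|\Theta|.
\end{equation}
\end{lemma}

\begin{proof}
On $y=0$ we have $\omega=0$ and $\omega/y=\omega_y\geq0$. Integration by parts in \eqref{vort} shows that the left side of \eqref{mult} equals
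\begin{equation*}
\kappa\int\omega\Theta+\epsilon(d-1)\int_\R(\Theta\omega_y)(x,0)\dd x-\int g\Theta.
\end{equation*}
The first two terms are nonpositive.
\end{proof}

\section{{\it A Priori} Estimates for the Damped Problem}\label{impulse}
\subsection{Impulse estimate}
For $X=(x,Y)$ and $\tilde X=(\tilde x,\tilde ye)$, write
\begin{equation*}
D=X-\tilde X=(a,D_Y),\qquad a=x-\tilde x,\qquad b=y-\tilde y,
\end{equation*}
and let $\langle\cdot\rangle$ denote the mean over $e\in\mathbb S^d$.

\begin{lemma}\label{mean-lem}
For all $y,\tilde y>0$ and $a\neq0$,
\begin{equation}\label{means}
\langle|D|^{-d-2}\rangle\leq\frac{C}{y^d(a^2+b^2)},\qquad
\langle|D|^{-d}\rangle\leq\frac{C}{y^d}\log\Big(1+\frac{y^2}{a^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $|D|^2=a^2+b^2+y\tilde y\,|e-Y/y|^2$. If $|b|\geq y/2$, both bounds follow from $|D|^2\geq a^2+b^2$ and $\log(1+t^{-2})\geq(1+t^2)^{-1}$. If $|b|<y/2$, then
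\begin{equation*}
\langle|D|^{-k}\rangle\leq C\int_0^\pi(a^2+b^2+y^2\theta^2)^{-k/2}\theta^{d-1}\dd\theta.
\end{equation*}
For $k=d+2$, extend the integral to $(0,\infty)$ and rescale. For $k=d$, the integrand is at most $y^{2-d}\theta/(a^2+y^2\theta^2)$.
\end{proof}

\begin{proposition}\label{impulse-prop}
The solution in Lemma \ref{damped-lem} satisfies, for all $x_0\in\R$ and $y>0$,
\begin{equation}\label{slab}
\mu(\{|x-x_0|\leq1\})\leq C\min\{1,e^{cx_0}\},\qquad 0\leq\int_{x_0-1}^{x_0+1}\Psi(x,y)\dd x\leq C.
\end{equation}
Moreover, $\Psi\geq0$. The constants do not depend on $\kappa$ or $\epsilon$.
\end{proposition}

\begin{proof}
The argument has four steps.

\noindent\textit{1}. For $L>0$, define
\begin{equation*}
M(L)=\sup_{\xi\in\R}\mu(\{|x-\xi|\leq L\}),\qquad T=\int y^{d-1}g,\qquad w(x)=\tanh\frac{x-x_0}{L}-1.
\end{equation*}
Then $-2\leq w\leq0$, $w'>0$, and $|w''|\leq2w'/L$. The last inequality implies
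\begin{equation}\label{wlip}
w'(x)-w'(\tilde x)\leq w'(x)\min\{1,2|a|/L\}.
\end{equation}
Since $\omega$ decays exponentially, \eqref{mult} holds for $\Theta=y^{d-1}w(x)$. It reads
\begin{equation}\label{S}
S_1+S_2+S_3\leq\int y^{d-1}g|w|,
\end{equation}
where
\begin{equation*}
S_1=\int w'\dd\mu,\qquad S_2=\epsilon\int w''\dd\mu,\qquad S_3=\int\Big(v_1w'+(d-1)\frac{v_2}{y}w\Big)\dd\mu.
\end{equation*}
Clearly $|S_2|\leq(2\epsilon/L)S_1$.

\noindent\textit{2}. We claim that, with $C_1$ depending only on $d$,
\begin{equation}\label{S3}
S_3\geq-C_1L^{-d}M(L)S_1.
\end{equation}
By \eqref{lift} and \eqref{newton}, $S_3$ is a positive multiple of the double integral, with respect to $(\omega/y)\dd X$ in each variable, of
\begin{equation*}
|D|^{-d-2}\Big[\big((d-1)|D|^2-d\,Y\cdot D_Y\big)w'(x)+d(d-1)\,a\,w(x)\Big].
\end{equation*}
This integral converges absolutely, because $\omega/y$ is bounded and $\int(1+y)\dd\mu<\infty$. We add the same kernel with $X$ and $\tilde X$ interchanged and restrict the integral to $\tilde y\leq y$. Since $2Y\cdot D_Y=|D_Y|^2+y^2-\tilde y^2$, the sum of the two kernels is $|D|^{-d-2}\mathcal N$, where
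\begin{align*}
\mathcal N={}&\Big((d-1)a^2+\frac{d-2}{2}|D_Y|^2\Big)\big(w'(x)+w'(\tilde x)\big)+d(d-1)\,a\big(w(x)-w(\tilde x)\big)\\
&-\frac d2(y^2-\tilde y^2)\big(w'(x)-w'(\tilde x)\big).
\end{align*}
The two terms in the first line are nonnegative. Using $0\leq b\leq|D_Y|$, $0\leq y^2-\tilde y^2\leq2yb$, and \eqref{wlip}, we obtain $\mathcal N\geq-w'(x)\,n$, where
\begin{equation*}
n=\Big(d\,yb\min\{1,2|a|/L\}-a^2-\frac{d-2}{2}b^2\Big)_+.
\end{equation*}
This quantity vanishes if $|a|\geq2y$. For $d=3$ it also vanishes if $y\leq L/5$, since $a^2+b^2/2\geq\sqrt2\,|a|b$. In all cases, Young's inequality gives
\begin{equation*}
n\leq C(a^2+b^2)\min\{y/L,\,y^2/L^2\}.
\end{equation*}
Together with \eqref{means}, this yields
\begin{equation*}
S_3\geq-C\int w'(x)\,\lambda(y)\,\mu(\{|\tilde x-x|\leq2y\})\dd\mu(x,y).
\end{equation*}
Here $\lambda(y)=y^{-d}\min\{y/L,y^2/L^2\}$, except that $\lambda(y)=0$ when $d=3$ and $y\leq L/5$. Now
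\begin{equation*}
\mu(\{|\tilde x-x|\leq2y\})\leq C(1+y/L)M(L),\qquad (1+y/L)\lambda(y)\leq CL^{-d},
\end{equation*}
and \eqref{S3} follows.

\noindent\textit{3}. Call $L$ \emph{good} if $C_1L^{-d}M(L)\leq1/4$. If $L\geq8\epsilon_0$ is good, then \eqref{S} and \eqref{S3} give
\begin{equation}\label{good}
\frac12\int w'\dd\mu\leq\int y^{d-1}g|w|\leq2T.
\end{equation}
Since $w'\geq2/(5L)$ for $|x-x_0|\leq L$, it follows that $M(L)\leq10TL$. Let
\begin{equation*}
L_0=\max\big\{1,\,8\epsilon_0,\,(80C_1T)^{1/(d-1)}\big\}.
\end{equation*}
If $L\geq L_0$ and $2L$ is good, then $M(L)\leq M(2L)\leq20TL$, so $L$ is good as well. All large $L$ are good, because $\mu(\HH)<\infty$. By descending induction over $L=2^jL_0$, the scale $L_0$ is good.

We now use \eqref{good} with $L=L_0$. Since $|w(x)|\leq2e^{-2(x-x_0)/L_0}$ and $g$ has bounded support, the first bound in \eqref{slab} follows.

\noindent\textit{4}. By \eqref{newton} and \eqref{means},
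\begin{equation*}
0\leq\Psi(x,y)\leq C\int k_y(x-\tilde x)\dd\mu(\tilde x,\tilde y),\qquad k_y(a)=\frac1y\log\Big(1+\frac{y^2}{a^2}\Big).
\end{equation*}
The norm $\|k_y\|_{L^1(\R)}$ is finite and independent of $y$. Integration in $x$ therefore bounds the second quantity in \eqref{slab} by $CM(1)$.
\end{proof}

\subsection{Removal of the damping}
We use interior regularity in the following standard form; see \cite[Section IX.5]{Galdi}. A steady weak solution with a smooth force that is bounded in $H^1$ of a ball is bounded in $C^k$ of any smaller concentric ball. The bound depends on $k$, $\epsilon$, the force, the radii, and the $H^1$ norm. It is uniform for damping $0\leq\kappa\leq1$.

\begin{proposition}\label{smooth-prop}
Problem \eqref{damped} with $\kappa=0$ has a smooth symmetric solution, bounded together with all its derivatives. It satisfies \eqref{dir} and \eqref{slab}, and $\Psi\geq0$ and $\omega>0$ in $\HH$.
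\end{proposition}

\begin{proof}
By \eqref{dir} and \eqref{slab}, $\|\nabla v\|_{L^2(\R^d)}$ is bounded independently of $\kappa$. For $d=3$, this bounds $v$ in $L^6$.

For $d=2$, extend $\Psi$ as an odd function, so that $v=(\Psi_y,-\Psi_x)$ in $\R^2$. Fix $\theta\in C_c^\infty(B_1(0))$ with $\int\theta=1$. For $z\in\R^2$ and $\rho\geq1$, \eqref{slab} gives
\begin{equation}\label{vmean}
\Big|\rho^{-2}\int_{\R^2}v(\tilde z)\,\theta\Big(\frac{\tilde z-z}{\rho}\Big)\dd\tilde z\Big|\leq C\rho^{-3}\int_{B_\rho(z)}|\Psi|\leq\frac C\rho.
\end{equation}

In both cases, $v$ is bounded in $H^1$ of every unit ball, uniformly in $\kappa$ and in the center; for $d=2$ this uses Poincar\'e's inequality. By interior regularity, a subsequence converges in $C^\infty_{\rm loc}$ as $\kappa\to0$, and the limit has bounded derivatives of all orders. The inequalities \eqref{dir}, \eqref{slab}, $\Psi\geq0$, and $\omega\geq0$ persist. Since $g\not\equiv0$, the strong maximum principle for \eqref{qeq} gives $\omega>0$ in $\HH$.
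\end{proof}

\section{Estimates Uniform in the Viscosity}\label{unif}
In this section, $u$ is the solution given by Proposition \ref{smooth-prop}.

\subsection{Harnack inequality}
The next two results use only \eqref{stream} and the inequalities
\begin{equation}\label{super}
q>0,\qquad u\cdot\nabla q-\epsilon\Big(\Delta q+\frac{3(d-2)}{y}q_y\Big)\geq0.
\end{equation}
Their constants depend only on $d$. Note that both $\psi$ and $q$ obey the minimum principle.

\begin{lemma}\label{peak}
For every disk $B\subset B_{1/2}((0,1))$,
\begin{equation*}
\max_{\overline B}\psi\leq\max_{\partial B}\psi+C\int_B\omega.
\end{equation*}
\end{lemma}

\begin{proof}
Subtracting a constant, we assume that $\max_{\partial B}\psi=0$ and $h=\max_{\overline B}\psi>0$. Set
\begin{equation*}
\Gamma=\int_B\omega,\qquad\vartheta=\Gamma/h,\qquad\zeta=\psi_+,\qquad\ell=\log q.
\end{equation*}
We may assume that $\vartheta$ is smaller than a fixed constant, since otherwise there is nothing to prove. Recall that $1/2<y<3/2$ in $B$.

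\noindent\textit{1}. Testing \eqref{stream} with $\zeta$ gives $\int_B|\nabla\zeta|^2\leq Ch\Gamma$. Next, multiply the second inequality in \eqref{super} by $y^{d-2}\zeta^2/q$ and integrate over $B$. The advection term is
\begin{equation*}
\frac13\int_B\big(\partial_y(\zeta^3)\,\ell_x-\partial_x(\zeta^3)\,\ell_y\big)=0.
\end{equation*}
We may therefore divide by $\epsilon$. Since $\Delta q/q=\Delta\ell+|\nabla\ell|^2$, integration by parts gives
\begin{equation*}
\int_B\zeta^2|\nabla\ell|^2\leq C\int_B\zeta\,(|\nabla\zeta|+\zeta)\,|\nabla\ell|.
\end{equation*}
By the Cauchy--Schwarz and Poincar\'e inequalities, the left side is at most $Ch\Gamma$. Hence
\begin{equation}\label{logest}
\int_{B\cap\{\psi>h/4\}}|\nabla\ell|^2\leq C\vartheta.
\end{equation}

\noindent\textit{2}. The coarea formula and \eqref{logest} give
\begin{equation*}
\int_{h/4}^{h/2}\Big(\int_{B\cap\{\psi=s\}}|\nabla\ell|\dd\mathcal H^1\Big)\dd s\leq(C\vartheta)^{1/2}(Ch\Gamma)^{1/2}\leq C\Gamma.
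\end{equation*}
By Sard's theorem, there is a regular value $s\in(h/4,h/2)$ for which the inner integral is at most $C\vartheta\leq1$.

Let $E$ be a component of $B\cap\{\psi>s\}$ on which $\psi$ attains the value $h$. The minimum principle for $\psi$ shows that $E$ has no holes, so $\partial E$ is a single smooth closed curve. Thus $\osc_{\partial E}\ell\leq1$. With $m=\min_{\partial E}q$, we have $q\leq3m$ on $\partial E$. The minimum principle for $q$ gives $q\geq m$ in $E$, and therefore
\begin{equation}\label{mE}
m|E|\leq C\Gamma.
\end{equation}

\noindent\textit{3}. The function $F=(q/(3m)-1)_+$ vanishes on $\partial E$ and satisfies $|\nabla F|\leq(1+F)|\nabla\ell|$. By the Sobolev inequality and \eqref{logest},
\begin{equation*}
\|F\|_{L^2(E)}\leq C\|\nabla F\|_{L^1(E)}\leq C\vartheta^{1/2}\|1+F\|_{L^2(E)}.
\end{equation*}
As $\vartheta$ is small, this implies $\|F\|_{L^2(E)}\leq|E|^{1/2}$. Consequently,
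\begin{equation}\label{revH}
\|\omega\|_{L^2(E)}\leq Cm|E|^{1/2}.
\end{equation}

\noindent\textit{4}. Let $A(t)=|E\cap\{\psi>t\}|$. For almost every $t\in(s,h)$, the isoperimetric inequality, \eqref{stream}, and the coarea formula give
\begin{equation*}
4\pi A(t)\leq\int_{E\cap\{\psi=t\}}|\nabla\psi|\dd\mathcal H^1\int_{E\cap\{\psi=t\}}\frac{\dd\mathcal H^1}{|\nabla\psi|}\leq C\|\omega\|_{L^2(E)}A(t)^{1/2}\big(-A'(t)\big).
\end{equation*}
Divide by $A(t)$ and integrate over $(s,h)$. Using \eqref{revH} and then \eqref{mE}, we conclude that
\begin{equation*}
h/2\leq h-s\leq C\|\omega\|_{L^2(E)}|E|^{1/2}\leq Cm|E|\leq C\Gamma.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{harnack}
Let $z_0=(x_0,y_0)\in\HH$ and $0<\rho\leq y_0/16$, and write $B_t=B_t(z_0)$. If $\psi\geq k$ in $B_{8\rho}$ for some constant $k$, then
\begin{equation}\label{har}
\sup_{B_\rho}(\psi-k)\leq C\inf_{B_\rho}(\psi-k).
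\end{equation}
\end{proposition}

\begin{proof}
Translations in $x$ and dilations preserve \eqref{stream} and \eqref{super}, up to a change of $\epsilon$. We may thus assume that $z_0=(0,1)$ and $k=0$. Put $m=\inf_{B_\rho}\psi$ and $\Gamma=\int_{B_{4\rho}}\omega$.

The operator $-\dv(y^{2-d}\nabla\cdot)$ is uniformly elliptic with smooth coefficients in $B_{8\rho}$. Its Green function $G$ in this disk satisfies the classical bounds
\begin{equation*}
c\leq G(z,\tilde z)\leq C\log\frac{16\rho}{|z-\tilde z|},\qquad z,\tilde z\in B_{4\rho}.
\end{equation*}
Since $\psi$ dominates the Green potential of $\omega$, we have $\Gamma\leq Cm$.

In $B_{4\rho}$, write $\psi=H+P$, where $H$ solves the homogeneous equation and $P=0$ on $\partial B_{4\rho}$. Then $0\leq H\leq\psi$, so the usual Harnack inequality gives $H\leq Cm$ in $B_{2\rho}$. The Green function of $B_{4\rho}$ is at most $G$, whence
\begin{equation*}
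\frac1\rho\int_\rho^{2\rho}\max_{\partial B_t}P\dd t\leq\frac C\rho\int_{B_{4\rho}}\omega(\tilde z)\int_\rho^{2\rho}\log\frac{16\rho}{\big|t-|\tilde z-z_0|\big|}\dd t\dd\tilde z\leq C\Gamma.
\end{equation*}
Hence $\psi\leq Cm$ on $\partial B_t$ for some $t\in(\rho,2\rho)$. Lemma \ref{peak} extends this bound to $B_t$.
\end{proof}

Taking $k=\inf_{B_{8\rho}}\psi$ in \eqref{har} gives $\osc_{B_\rho}\psi\leq(1-C^{-1})\osc_{B_{8\rho}}\psi$. By iteration, there is $\alpha\in(0,1/2]$ such that
\begin{equation}\label{holder}
\osc_{B_t}\psi\leq C(t/\rho)^\alpha\osc_{B_\rho}\psi,\qquad 0<t\leq\rho\leq y_0/16.
\end{equation}
Also, $\sup_{B_\rho}\psi-\psi$ is a nonnegative subsolution in $B_\rho$, so Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\int_{B_{\rho/2}}|u|^2\leq C\big(y_0^{2-d}\osc_{B_\rho}\psi\big)^2.
\end{equation}

\begin{lemma}\label{point-lem}
Let $z_0\in\HH$ and $\rho=\min\{y_0,1\}/16$. Then
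\begin{align}
&\sup_{B_\rho(z_0)}\Psi+\osc_{B_\rho(z_0)}\psi\leq C\big(y_0^{-1}+y_0^{d-2}\big),\label{far}\\
&\sup_{B_\rho(z_0)}\psi\leq Cy_0^{d-1}u_1(\xi,0)\qquad\text{if }y_0\leq1\text{ and }|\xi-x_0|\leq y_0.\label{near}
\end{align}
\end{lemma}

\begin{proof}
Let $k=(y_0-8\rho)^{d-1}/(d-1)$. Since $\Psi\geq0$, we have
\begin{equation*}
\Psi\leq\psi-k\leq\Psi+C\rho y_0^{d-2}\qquad\text{in }B_{8\rho}(z_0).
\end{equation*}
By \eqref{slab}, the mean of $\Psi$ over the horizontal diameter of $B_\rho(z_0)$ is at most $C/\rho$. So \eqref{far} follows from \eqref{har}.

The function $\psi/y^{d-1}=\phi+1/(d-1)$ is positive and superharmonic in $\R^{d+2}$. Its value at $(\xi,0)$ is $u_1(\xi,0)/(d-1)$. The set $\{X:(x,|Y|)\in B_\rho(z_0)\}$ fills a fixed fraction of the ball with center $(\xi,0)$ and radius $2y_0$. The mean value inequality therefore gives $\inf_{B_\rho(z_0)}\psi\leq Cy_0^{d-1}u_1(\xi,0)$. Now \eqref{near} follows from \eqref{har} with $k=0$.
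\end{proof}

\subsection{Estimate on the axis}
Fix $x_*\in\R$. From now on, let
\begin{equation*}
w(x)=\tanh(x-x_*)-1,\qquad N=\int_\R w'(x)\,u_1(x,0)^2\dd x.
\end{equation*}
The number $N$ is finite because $u$ is bounded. The weight $w'$ changes by a bounded factor over distances at most one. Also, $\int w'\dd\mu\leq C$ by \eqref{slab}.

For $y_0\leq1$, \eqref{cacc} and \eqref{near} show that the mean of $|u|^2$ over $B_{y_0/32}(z_0)$ is at most $Cu_1(x_0,0)^2$. Multiply by $w'(x_0)$, integrate over $0<y_0<2\delta$, and use Fubini's theorem. This gives the first of the estimates
\begin{equation}\label{strip}
\int_{\{y<\delta\}}w'|u|^2\leq C\delta N,\qquad\int_{\{\delta<y<2\}}w'|u|^2\leq C_\delta,\qquad 0<\delta\leq\tfrac12.
\end{equation}
The second follows from \eqref{cacc} and \eqref{far}, with $C_\delta$ independent of $\epsilon$ and $x_*$.

\begin{proposition}\label{axis}
Uniformly in $x_*$ and $\epsilon$, we have $N+\int w'\omega\leq C$.
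\end{proposition}

\begin{proof}
Let $\chi(y)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $y\leq1$ and to $0$ for $y\geq2$.

\noindent\textit{1}. We first check that \eqref{mult} holds for $\Theta=w(x)$. Apply it to
\begin{equation*}
w(x)\,\chi(-x-n)\,\chi(x-m)\,\chi(y/m),
\end{equation*}
and let $m\to\infty$ and then $n\to\infty$. By \eqref{slab}, for every $\delta>0$,
\begin{equation*}
\int_{\{|x-\xi|<1\}}\omega\leq2\delta\|\omega\|_{L^\infty}+C\delta^{1-d}\min\{1,e^{c\xi}\}.
\end{equation*}
For fixed $\epsilon$, the left side is thus bounded in $\xi$ and tends to zero as $\xi\to-\infty$. Since $u$ is bounded and $w$ decays exponentially as $x\to+\infty$, the terms containing derivatives of the cutoffs vanish in the limit. We obtain
\begin{equation}\label{Q}
Q_1+Q_2+Q_3\leq2\int g,
\end{equation}
where
\begin{equation*}
Q_1=\int\omega u_1w'\chi,\qquad Q_2=\int\omega u_1w'(1-\chi),\qquad Q_3=\epsilon\int\omega w''.
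\end{equation*}

\noindent\textit{2}. By \eqref{flux}, integration by parts, and \eqref{strip},
\begin{equation*}
Q_1\geq\frac N2-C\int_{\{y<2\}}w'|u|^2\geq\frac N2-C\delta N-C_\delta.
\end{equation*}
Fixing $\delta$ small gives $Q_1\geq N/4-C$.

\noindent\textit{3}. Cover $\{y\geq1\}$ by disks $B_{1/32}(z_j)$ with $y_j\geq1$, so that the disks $B^j=B_{1/16}(z_j)$ have bounded overlap. Write $w'(1-\chi)=\sum_j\zeta_j$, where $\zeta_j\in C_c^\infty(B_{1/32}(z_j))$ and $\|\zeta_j\|_{C^1}\leq Cw'(x_j)$.

In $B^j$, decompose $\psi=H+P$ as in the proof of Proposition \ref{harnack}. Let $u^H$ and $u^P$ be the velocities associated with $H$ and $P$ by \eqref{stream}. The maximum principle and \eqref{far} give
\begin{equation*}
0\leq P\leq Cy_j^{d-2},\qquad\osc_{B^j}H\leq Cy_j^{d-2}.
\end{equation*}
Therefore $|u^H|\leq C$ on $B_{1/32}(z_j)$, and
\begin{equation*}
\int_{B^j}|u^P|^2\leq Cy_j^{2-d}\int_{B^j}\omega P\leq C\int_{B^j}\omega.
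\end{equation*}
The field $u^P$ has vorticity $\omega$ in $B^j$, so \eqref{flux} applies to it. It follows that
\begin{equation*}
\Big|\int\omega u_1\zeta_j\Big|\leq Cw'(x_j)\Big(\int_{B^j}\omega+\int_{B^j}|u^P|^2\Big)\leq Cw'(x_j)\int_{B^j}\omega.
\end{equation*}
Summation over $j$ gives $|Q_2|\leq C\int w'\dd\mu\leq C$.

\noindent\textit{4}. Since $\omega=\partial_xu_2-\partial_yu_1$, integration by parts and \eqref{strip} yield
\begin{equation*}
\int w'\omega\leq\int_\R w'u_1(x,0)\dd x+\int(u_1w'\chi'-u_2w''\chi)+\int w'\dd\mu\leq C(1+N)^{1/2}.
\end{equation*}
In particular, $|Q_3|\leq C(1+N)^{1/2}$. Inserting the three estimates into \eqref{Q} gives $N\leq C$, and the bound for $\int w'\omega$ follows.
\end{proof}

\subsection{Energy and compactness}
\begin{corollary}\label{bounds}
For all $x_0\in\R$, $0<\delta\leq1/2$, and $R\geq1$,
\begin{align}
&0\leq\Psi\leq Cy^{d-2},\qquad\|\Psi\|_{C^\alpha(\R\times[0,R])}\leq C_R,\label{U1}\\
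&\int_{\{|x-x_0|<1\}}\omega\leq C,\qquad\int_{\{|x-x_0|<1,\ y<\delta\}}|u|^2\leq C\delta,\label{U2}\\
&\int_{|\mathbf x-x_0e_1|<R}|v|^2\dd\mathbf x\leq CR.\label{U3}
\end{align}
\end{corollary}

\begin{proof}
Proposition \ref{axis} and \eqref{strip} give \eqref{U2}. Square \eqref{near}, average over $\xi$, and use $N\leq C$. This gives $\psi\leq Cy^{d-3/2}$ for $y\leq1$. Combined with \eqref{far} and \eqref{holder}, it proves \eqref{U1}.

For a smooth compactly supported $\zeta$ on $\overline\HH$, testing \eqref{stream} with $\zeta^2\Psi$ gives
\begin{equation}\label{locen}
\int y^{d-2}\zeta^2|v|^2=\int y^{2-d}\zeta^2|\nabla\Psi|^2\leq2\int\zeta^2\Psi\omega+C\int\Psi|\nabla\zeta|^2,
\end{equation}
where we used $y^{2-d}\Psi\leq C$. Take $\zeta=1$ on $B_R((x_0,0))$, supported in the doubled disk, with $|\nabla\zeta|\leq C/R$. The last term is at most $C$ by \eqref{slab}. Also $\Psi\omega\leq C(\omega+y^{d-1}\omega)$, so the first term on the right is at most $CR$ by \eqref{slab} and \eqref{U2}.
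\end{proof}

\begin{lemma}\label{compact}
Let $u_n\in H^1_{\rm loc}(\R^d)$ be symmetric divergence-free fields with $\omega_n\geq0$ that satisfy \eqref{U1} and \eqref{U2} uniformly in $n$. Along a subsequence, $u_n$ converges in $L^2_{\rm loc}(\R^d)$ and $\Psi_n$ converges locally uniformly in $\overline\HH$.
\end{lemma}

\begin{proof}
The Arzel\`a--Ascoli theorem gives the convergence of $\Psi_n$. For $\zeta\in C_c^\infty(\HH)$, \eqref{stream} implies
\begin{equation*}
\int y^{d-2}\zeta^2|u_n-u_m|^2\leq2\int\zeta^2|\Psi_n-\Psi_m|(\omega_n+\omega_m)+4\int y^{2-d}|\Psi_n-\Psi_m|^2|\nabla\zeta|^2.
\end{equation*}
The right side tends to zero as $n,m\to\infty$, by the first bound in \eqref{U2}. The second bound makes the contribution of a neighborhood of the axis uniformly small.
\end{proof}

\section{Proof of Main Theorem}\label{proof}
\begin{proof}[Proof of Theorem \ref{main}]
Now $g$ is any measure allowed in \eqref{force}. We use five steps.

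\noindent\textit{1. Existence and uniform bounds}. Choose nonzero $g_k\in C_c^\infty(\HH)$ with $g_k\geq0$, with uniformly bounded masses and supports, and converging weakly to $g$ as measures on $\overline\HH$. The associated forces converge to $f$ in distributions.

Fix $\epsilon$, and let $u_k$ be the solutions from Proposition \ref{smooth-prop}. They satisfy \eqref{slab} and Corollary \ref{bounds} with constants independent of $k$ and $\epsilon$. By \eqref{dir} and \eqref{U1}, $\epsilon\|\nabla u_k\|_{L^2(\R^d)}^2\leq C$. Lemma \ref{compact} gives a subsequence converging strongly in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$.

The limit $u=u^\epsilon$ is a symmetric weak solution of the first two equations in \eqref{nse}, with $\nabla u\in L^2(\R^d)$ and $\omega\geq0$. It is smooth outside the support of $f$. The estimates \eqref{slab} and \eqref{U1}--\eqref{U3} pass to the limit. Summing the first bound in \eqref{slab} over unit slabs completes the proof of (b).

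\noindent\textit{2. Velocity at infinity}. We claim that the $L^2$ norm of $v$ on a unit ball tends to zero as its center goes to infinity. For $d=3$ this holds because $v\in L^6(\R^3)$. For $d=2$, \eqref{vmean} and Poincar\'e's inequality give, for each $\rho\geq1$,
\begin{equation*}
\limsup_{|z|\to\infty}\|v\|_{L^2(B_1(z))}\leq\frac C\rho+C\rho\limsup_{|z|\to\infty}\|\nabla v\|_{L^2(B_\rho(z))}=\frac C\rho.
\end{equation*}
Letting $\rho\to\infty$ proves the claim. By interior regularity, $\nabla v$ is bounded near infinity. Hence $v\to0$ uniformly.

\noindent\textit{3. Energy equality}. We have $\phi\leq C/y$ by \eqref{U1}. For bounded $y$, the function $\phi$ is a constant multiple of an average of $v_1$ over a bounded transverse disk, so it tends to zero as $|x|\to\infty$. Thus $\phi\to0$ at infinity.

Let $A_R=\{R<|\mathbf x|<2R\}$. For large $R$, apply \eqref{locen} with a cutoff equal to $1$ for $R<|z|<2R$ and supported in $R/2<|z|<3R$. Since $\Psi\omega\dd x\dd y=\phi\dd\mu$, \eqref{slab} gives
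\begin{equation}\label{oR}
\|v\|_{L^2(A_R)}^2\leq CR\sup_{|z|>R/2}\phi+C=o(R).
\end{equation}

Let $\zeta_R$ be a smooth cutoff on $\R^d$, equal to $1$ for $|\mathbf x|\leq R$ and to $0$ for $|\mathbf x|\geq2R$, with $|\nabla\zeta_R|\leq C/R$. The function $v\cdot\nabla\zeta_R$ has mean zero on $A_R$. By Bogovski\u\i's theorem \cite[Section III.3]{Galdi}, there is $\beta_R\in H_0^1(A_R)$ with
\begin{equation*}
\dv\beta_R=v\cdot\nabla\zeta_R,\qquad\|\nabla\beta_R\|_{L^2}\leq CR^{-1}\|v\|_{L^2(A_R)}.
\end{equation*}
Testing the momentum equation with $\zeta_Rv-\beta_R$ gives
\begin{align*}
\Big|\epsilon\int_{\R^d}\zeta_R|\nabla v|^2\dd\mathbf x-\langle f,v\rangle\Big|
\leq{}&\frac CR\|u\|_{L^\infty(A_R)}\|v\|_{L^2(A_R)}^2\\
&+\frac{C\epsilon}{R}\|\nabla v\|_{L^2(A_R)}\|v\|_{L^2(A_R)}.
\end{align*}
By \eqref{oR}, the right side tends to zero. Since $\langle f,v\rangle=\sigma\int\Psi\dd g$, this proves \eqref{energy}, and hence (a).

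\noindent\textit{4. Vanishing viscosity limit}. Let $\epsilon_n\to0$. By Lemma \ref{compact}, along a subsequence, $u^{\epsilon_n}\to u^0$ in $L^2_{\rm loc}(\R^d)$ and $\Psi^{\epsilon_n}\to\Psi^0$ locally uniformly. For every divergence-free $\varphi\in C_c^\infty(\R^d)$, we pass to the limit in
\begin{equation*}
\int_{\R^d}\big(u^{\epsilon_n}\otimes u^{\epsilon_n}:\nabla\varphi+\epsilon_nu^{\epsilon_n}\cdot\Delta\varphi\big)\dd\mathbf x+\langle f,\varphi\rangle=0.
\end{equation*}
Thus $u^0$ solves \eqref{ee}, the pressure being given by de Rham's theorem. Its vorticity is a limit of nonnegative functions, and so is a nonnegative measure. The bounds \eqref{uniform} follow by lower semicontinuity.

\noindent\textit{5. Dissipation}. By \eqref{energy} and the uniform convergence of $\Psi^{\epsilon_n}$ on the support of $g$, the total dissipation tends to $\sigma\int\Psi^0\dd g$.

The function $\Psi^0\in H^1_{\rm loc}(\HH)$ is continuous and nonnegative, and it satisfies $-\dv(y^{2-d}\nabla\Psi^0)\geq0$. By the strong minimum principle, either $\Psi^0>0$ in $\HH$ or $\Psi^0\equiv0$. In the second case $u^0=e_1$, so \eqref{ee} makes $f$ a gradient. This is impossible, because the scalar curl of $f$ is $g\neq0$. Hence $\int\Psi^0\dd g>0$, and (c) follows.
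\end{proof}

\end{document}
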